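\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cs}{\mathbb{C}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\GK}{\mathbb{K}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathrm v}
\newcommand{\ee}{\mathrm e}
\newcommand{\ff}{\mathrm f}

\begin{document}

\title[Algebraic Potts models on planar maps]
{A classification of algebraic Potts models\\ on planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2011, Bernardi and Bousquet-M\'elou proved that the $q$-state Potts model has an algebraic generating function on general planar maps and on triangulations when $q\neq0,4$ is of the form $4\cos^2(k\pi/m)$. We find all algebraic cases, for every $q$ and every weighting of the vertex degrees by the coefficients of a rational series. Beyond the known ones, there are two exceptional families. They occur at $q=(3\pm\sqrt5)/2$, contain the $4$-valent and $5$-valent maps, and correspond to the Coxeter groups $H_3$ and $H_4$. In all non-algebraic cases the generating function, which records the root degree, is not even D-finite. For general planar maps we also find an inversion relation, and use it to prove the same dichotomy when the root degree is ignored. The approach extends Bousquet-M\'elou's solution of Gessel's walks, based on symmetric functions of the roots of a kernel.
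\end{abstract}

\maketitle

\section{Introduction}

Coloured planar maps have been counted for more than fifty years, first by combinatorialists and then by physicists. The \emph{Potts polynomial} of a rooted planar map $M$ is
\[
P_M(q,\nu)=\sum_{A}q^{c(A)}(\nu-1)^{|A|},
\]
where $A$ runs over the sets of edges of $M$, and $c(A)$ is the number of components of the spanning subgraph with edge set $A$. For a positive integer $q$, it counts the $q$-colourings of the vertices with a weight $\nu$ per monochromatic edge. Give a weight $g_d$ to each non-root vertex of degree $d$. The \emph{Potts generating function} is then
\[
G(x)=\frac1q\sum_M P_M(q,\nu)\,t^{\ee(M)}x^{\deg(\mathrm{root})}\prod_{v\neq\mathrm{root}}g_{\deg v},
\]
where $\ee(M)$ is the number of edges and the map with no edge is included. For which numbers of colours, and which degree weights, is this series algebraic? When is it at least D-finite?

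The subject began with Tutte's work on properly coloured triangulations, surveyed in~\cite{Tutte}. A special role is played there by the Beraha numbers and their conjugates, which form the set
\[
\cB=\{4\cos^2(k\pi/m):\ k,m \text{ integers},\ 0<2k<m\}.
\]
Kazakov wrote the problem as a matrix integral~\cite{Kazakov}, which was analysed for cubic maps in~\cite{ANW,Daul,EB,ZJ}. Bernardi and Bousquet-M\'elou proved that the Potts generating functions of general maps and of triangulations (dually, cubic maps) are algebraic for $q\in\cB$~\cite{BBM11}, and later gave non-linear differential equations valid for all $q$~\cite{BBM17}. The minimal polynomial for $3$-coloured triangulations was found only recently~\cite{BMN}.

For other degree weights, the literature answers our questions in isolated cases. With bounded degrees, algebraicity holds for $q=1$ and $q=2$~\cite{BMJ,BMS}. It fails for properly $3$-coloured quadrangulations, whose generating function is not D-finite although $3\in\cB$~\cite{BMEP}. Non-D-finiteness is also known for spanning forests of cubic and $4$-valent maps, a limit as $q\to0$~\cite{BMC}.

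In this paper we answer both questions whenever the series
\[
\varphi(x)=\sum_{d\ge1}g_dx^{d-1}
\]
is rational. If $\varphi=N_1/N_2$ in lowest terms, we call
\[
p=\max(\deg N_1,\,1+\deg N_2)
\]
the \emph{index} of $\varphi$. When the largest allowed degree is $d\ge2$, the index is $d-1$. General maps, with $\varphi=g/(1-x)$, have index $2$. Eulerian maps, with $\varphi=gx/(1-x^2)$, have index $3$. We leave aside the case $p=1$, where all non-root vertices have degree at most $2$, and the case $\nu=1$, where the colours do not interact.

\begin{theorem}\label{thm:main}
Let $q\in\cs$ and $\nu\in\cs\setminus\{1\}$, and let $\varphi$ be a rational series with complex coefficients, of index $p\ge2$. The series $G(x)$ is algebraic over $\cs(t,x)$ in the following cases:
\begin{enumerate}
\item[(a)] $q\in\{1,2\}$;
\item[(b)] $p=2$ and $q\in\cB$;
\item[(c)] $p\in\{3,4\}$ and $q=(3\pm\sqrt5)/2$.
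\end{enumerate}
It then remains algebraic when $\nu$ and the coefficients of $N_1$ and $N_2$ are indeterminates. In every other case, $G(x)$ satisfies no non-trivial linear differential equation in $x$ with coefficients in $\cs[t,x]$. In particular, it is then transcendental.
\end{theorem}

Cases (a) and (b) contain the known algebraicity results. To our knowledge, case (c) and the converse are new. For instance, on $4$-valent or $5$-valent maps the model is algebraic for exactly four values of $q$, and on $6$-valent maps for exactly two. For $q\ne0$ the theorem applies equally to face degrees, because the dual map $M^*$ satisfies
\[
P_M(q,\nu)=(\nu-1)^{\ee(M)}q^{1-\ff(M)}P_{M^*}(q,\mu),
\qquad \mu=1+\frac q{\nu-1},
\]
where $\ff(M)$ is the number of faces. Thus the chromatic polynomials of quadrangulations, of pentagulations, or of bipartite maps, evaluated at the square of the golden ratio, sum to an algebraic series.

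The negative part of Theorem~\ref{thm:main} involves the variable $x$. For general maps we can do without it, and obtain a strong converse of the theorem of~\cite{BBM11}.

\begin{theorem}\label{thm:general}
Let $q\in\cs\setminus\{0\}$, and let $\nu$ and $g$ be indeterminates. The series
\[
\sum_M P_M(q,\nu)\,g^{\vv(M)}t^{\ee(M)},
\]
which counts all planar maps by vertices and edges, is D-finite in $t$ if and only if $q\in\cB$.
\end{theorem}

For $0<q<4$, one could also approach this statement through the critical exponent computed in~\cite{GS}. Our proof uses no asymptotics of coefficients. It rests on an exact relation between the parameters $\nu$ and $1/\nu$ (Proposition~\ref{prop:inversion}).

\medskip
Let us fix some notation. We write
\[
u=t(\nu-1),\qquad \kappa=q+\nu-1 .
\]
If $F$ is a Laurent series in $x$, then $[x^\ge]F$ is the sum of its terms with non-negative exponent. All estimates $o(1)$ refer to the limit $t\to0$, and are uniform in $x$ and $z$ on the sets considered.

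\section{Context: symmetric functions and reflection groups}

Our model is Bousquet-M\'elou's solution of Gessel's walks~\cite{BM}. The kernel of that problem has two roots, whose symmetric functions are polynomials in $1/x$. This allows her to separate positive and negative powers of $x$, and to reach an equation whose leading terms are
\[
R(x)^2+R(x)R(1/x)+R(1/x)^2 .
\]
She then builds a cubic expression in $R(x)$ that is unchanged by $x\mapsto1/x$, and must therefore be a Laurent polynomial. The result is an equation with one catalytic variable, which is solved as in~\cite{BMJ}. The quadratic and the cubic can be read as the two basic invariants of the symmetric group $\mathfrak S_3$ acting on a plane.

For the Potts model we use a kernel with $p$ roots. Their first two power sums, followed by a separation of positive and negative powers, again give a quadratic equation. It shows that analytic continuation acts on the roots, up to affine terms, through the group $\Gamma\subset GL_p(\cs)$ generated by the permutations of the coordinates $\zeta_0,\dots,\zeta_{p-1}$ and by the reflection
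\[
\rho:\ \zeta_0\mapsto-\zeta_0+(q-2)(\zeta_1+\dots+\zeta_{p-1}),\qquad \zeta_j\mapsto\zeta_j\quad(j\ge1).
\]
When $\Gamma$ is finite, its invariants play the part of the cubic.

Several other ingredients have a history. For $p=2$ the group is dihedral, and its invariants correspond to the Chebyshev polynomials of~\cite{BBM11,EB,Tutte}. The blank half-edges used below are a combinatorial form of Kazakov's auxiliary matrix~\cite{Kazakov}. The functional inversion that we perform appears in~\cite{ANW,Daul,ZJ}. Reflection groups govern the sheets of other matrix models, see~\cite{Kostov} and especially~\cite{BE}, where their finiteness is related to algebraicity. Finally, inversion relations are classical for the Potts model on regular lattices, where they also single out the Beraha numbers~\cite{MR}.

\begin{lemma}\label{lem:group}
The group $\Gamma$ is finite exactly in cases {\rm (a), (b), (c)} of Theorem~\ref{thm:main}.
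\end{lemma}

\begin{proof}
The product of $\rho$ and the transposition $(0,1)$ acts on the first coordinate plane by the matrix $\left(\begin{smallmatrix}q-2&-1\\1&0\end{smallmatrix}\right)$. This matrix has finite order if and only if $q\in\cB$. After a Galois conjugation, we may thus assume that $q=4\cos^2(\pi/m)$ with $m\ge3$.

The group is generated by the reflections $\rho,(0,1),\dots,(p-2,p-1)$. Their Cartan matrix is tridiagonal, and the products of opposite off-diagonal entries are $q,1,\dots,1$. After rescaling the roots, we recognize the geometric representation of the Coxeter group whose diagram is a path with labels $m,3,\dots,3$. This representation is faithful, and the finite groups with such a diagram are $A_p$, $B_p$, $I_2(m)$, $H_3$ and $H_4$~\cite[Chap.~2, 5, 6]{Humphreys}.
\end{proof}

\section{The proof}\label{sec:proof}

We first need a functional equation. Suppose for a moment that $q$ is a positive integer, and let $\omega$ be a word on the alphabet $\{1,\dots,q,*\}$. We call the letter $*$ \emph{blank}. Consider the maps whose root vertex has degree $|\omega|$, and label the half-edges at the root by the letters of $\omega$, counterclockwise from the root corner. Every other vertex receives a colour in $\{1,\dots,q\}$, which labels its half-edges, and has weight $g_d$ if its degree is $d$. An edge with labels $i,j$ has weight $t_{ij}$, equal to $t\nu$ if $i=j\ne*$ and to $t$ otherwise.

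Let $h(\omega)$ be the total weight. It is invariant under rotations of $\omega$ and permutations of the colours. The first edge at the root is either a loop, which splits the map in two, or an edge that can be contracted. Hence
\begin{equation}\label{eq:words}
h(i\omega)=\sum_{\omega=\omega'j\omega''}t_{ij}\,h(\omega')h(\omega'')
+\sum_{j=1}^q t_{ij}\sum_{d\ge1} g_d\,h(j^{d-1}\omega).
\end{equation}
Put $h_{k,l}=h(1^k*^l)$, so that $h_{k,0}=[x^k]G(x)$. Take $\omega=1^k*^l$ and subtract the case $i=*$ from the case $i=1$:
\begin{equation}\label{eq:a}
h_{k+1,l}-h_{k,l+1}=u\sum_{i+j=k-1}h_{i,0}h_{j,l}+u\sum_dg_dh_{k+d-1,l}.
\end{equation}
Next write~\eqref{eq:words} for the word $*^{l+1}$, multiply by $\nu-1$, and eliminate the sum over $d$ using~\eqref{eq:a} with $k=0$:
\begin{equation}\label{eq:b}
\kappa\, h_{0,l+1}=u\sum_{i+j=l-1}h_{0,i}h_{0,j}+q\,h_{1,l}.
\end{equation}
In $h_{k,l}$, the colourings of a given map contribute the factor $\sum_Aq^{c(A)-1}(\nu-1)^{|A|}$, where $A$ runs over the sets of edges with no blank half. This is a polynomial in $q$. Thus $h_{k,l}$ is defined, and~\eqref{eq:a} and~\eqref{eq:b} hold, for all $q\in\cs$.

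Define
\[
H(x,z)=\sum_{k,l}\frac{h_{k,l}}{x^{k+1}z^{l+1}},\qquad
W(z)=\sum_l\frac{h_{0,l}}{z^{l+1}},\qquad
W_1(z)=\sum_l\frac{h_{1,l}}{z^{l+1}},
\]
and
\[
R(x)=\frac1x\,G\Big(\frac1x\Big),\qquad Y(x)=x-u\varphi(x)-uR(x),\qquad w(z)=uW(z).
\]
Fix $\eps>0$ such that the finite poles of $\varphi$ have modulus larger than $10(1+|q|)\eps$ and mutual distances larger than $10\eps$. There are at most $12^n$ maps with $n$ edges, and $g_d$ grows at most exponentially. Hence $|h_{k,l}|\le2(c|t|)^{(k+l)/2}$ for small $t$, with a constant $c$ that is locally uniform in the parameters. \emph{From now on $t$ is a sufficiently small non-zero complex number.} The series $H$, $W$, $W_1$ and $R$ then converge for $|x|,|z|\ge\eps/2$, and are bounded there uniformly in $t$. The function $Y$ has $p$ poles in $\{|x|>\eps\}\cup\{\infty\}$, counted with multiplicity.

For $\eps\le|x|\le5\eps$ and $|z|\ge\eps$, Equations~\eqref{eq:a} and~\eqref{eq:b} become
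\begin{gather}
(Y(x)-z)\,H(x,z)=W(z)-R(x)-u\,[x^\ge]\big(\varphi(x)H(x,z)\big),\label{eq:kernel}\\
\kappa(zw-u)=w^2+quW_1.\label{eq:W}
\end{gather}
The factor $Y(x)-z$ is our \emph{kernel}.

\subsection{The roots of the kernel}\label{sec:roots}

Let $D$ be the disc $|z|<3\eps$, and let $\mathcal A$ be the annulus $2\eps<|z|<3\eps$.

\begin{lemma}\label{lem:roots}
For $|z|>2\eps$, the equation $Y(x)=z$ has $p$ roots $x_0,\dots,x_{p-1}$ in $|x|>\eps$, counted with multiplicity. They satisfy
\begin{equation}\label{eq:sym}
\sum_jx_j=w+\pi_1(z),\qquad \sum_jx_j^2=w^2+2uW_1+\pi_2(z),
\end{equation}
where $\pi_k$ is a polynomial of degree at most $k$.

On $\mathcal A$, the roots can be numbered so that $x_0=z+o(1)$, while $x_1,\dots,x_{p-1}$ extend holomorphically to $D$. As $t\to0$, the values of the latter approach the set of poles of $\varphi$ on the Riemann sphere.
\end{lemma}

\begin{proof}
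By~\eqref{eq:kernel},
\[
E(x):=(Y(x)-z)(1-uH)=x-u\varphi(x)-z-w+u^2[x^\ge](\varphi H).
\]
The first expression is meromorphic for $|x|\ge\eps$, including at infinity, and the second is holomorphic for $|x|\le5\eps$. So $E$ is rational in $x$. Since $uH=o(1)$, it has the same $p$ poles as $Y$, and therefore $p$ zeros. Its winding number along $|x|=\eps$ is $0$, because $Y=x+o(1)$ there. Hence all its zeros lie in $|x|>\eps$, where they are the roots of the kernel.

Now expand at $x=\infty$ the identity
\[
\sum_j\frac1{x-x_j}-\sum_\beta\frac1{x-\beta}
=\frac{E'}E=\sum_{n\ge0}z^n\frac{Y'}{Y^{n+1}}+\partial_x\log(1-uH),
\]
where $\beta$ runs over the finite poles of $\varphi$, with multiplicity. We have $Y'/Y^{n+1}=O(x^{-n-1})$ and $H=W/x+W_1/x^2+\cdots$. The coefficients of $x^{-2}$ and $x^{-3}$ give~\eqref{eq:sym}.

For $z\in D$, the winding number of $Y-z$ along $|x|=4\eps$ is $1$. So there are $p-1$ roots outside this circle. Let $t\to0$ along a sequence, with such a root $x$ tending to a point $\beta$ of the sphere. The quantity $u\varphi(x)/x=1-z/x+o(1)$ stays away from $0$, so that $\varphi(x)/x\to\infty$. Thus $\beta$ is either a finite pole of $\varphi$, or a pole of order $k\ge2$ at infinity. Accordingly,
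\[
Y'(x)=1-\frac{u\varphi(x)}x\cdot\frac{x\varphi'(x)}{\varphi(x)}+o(1)
\]
tends to $\infty$ or to $1-k\neq0$. These $p-1$ roots are therefore simple for small $t$, and holomorphic in $D$. For $z\in\mathcal A$, the remaining root lies in $\eps<|x|<4\eps$, where $Y=x+o(1)$.
\end{proof}

\subsection{A quadratic equation for one root}

For $0\le j<p$, let
\[
\alpha_j=qx_j+(2-q)w-\kappa z.
\]
By~\eqref{eq:sym}, this is a linear combination of $x_0,\dots,x_{p-1}$, $z$ and $1$.

\begin{lemma}\label{lem:reflection}
The function $\alpha_0^2$ extends holomorphically from $\mathcal A$ to $D$, where it has exactly two zeros, both simple. Continuation around either zero changes $x_0$ into $x_0-\alpha_0$ and fixes $x_1,\dots,x_{p-1}$.
\end{lemma}

\begin{proof}
For functions on $\mathcal A$, write $\equiv$ for equality up to a function holomorphic in $D$. The first identity of~\eqref{eq:sym} shows that $f:=x_0-w\equiv0$. The second gives $2uW_1\equiv x_0^2-w^2\equiv2fw$. Equation~\eqref{eq:W} now reads
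\[
w^2+(qf-\kappa z)w\equiv0.
\]
Since $\alpha_0=2w+qf-\kappa z$, this says that $\alpha_0^2\equiv0$.

On $\mathcal A$ we have $\alpha_0=(1-\nu)z+o(1)$. Hence $\alpha_0^2$ has two zeros in $D$, none of them in $\mathcal A$. If they coincided, then $\alpha_0$, and with it $w$, would extend holomorphically to $D$. This contradicts Liouville's theorem, as $w\sim u/z$ at infinity. The last statement follows from $x_0\equiv\alpha_0/2$.
\end{proof}

Modulo affine functions of $z$, the map $x_0\mapsto x_0-\alpha_0$ is the reflection $\rho$.

\subsection{Finite groups: algebraicity}\label{sec:finite}

Write $\varphi=N_1/N_2$ with $\deg N_1\le p$, $\deg N_2\le p-1$ and $N_2(0)=1$. For almost all values of the coefficients, $\varphi$ has $p-1$ simple finite poles $\beta_1,\dots,\beta_{p-1}$. We assume this until the last step of the argument. Then
\[
x-u\varphi(x)=\ell(x)-\sum_{j=1}^{p-1}\frac{s_j}{x-\beta_j}
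\]
for some constants $s_j$ and some affine function $\ell$. Let $\lambda(z)$ be the compositional inverse of $\ell$. Put $\beta_0=0$ and $s_0=u$, and denote by $D_i$ and $\mathcal A_i$ the translates of $D$ and $\mathcal A$ by $\beta_i$. The next two statements hold for any $q$.

\begin{proposition}\label{prop:system}
There exist functions $w_0=w$ and $w_1,\dots,w_{p-1}$, with $w_i$ holomorphic for $|z-\beta_i|>2\eps$ and $w_i=s_i/z+O(z^{-2})$ at infinity, that have the following properties. Let
\[
F_0=q\lambda-\kappa z+2w_0+q\sum_{j\ge1}w_j,\qquad
F_j=\lambda-\beta_j+w_j+\sum_{i\ge0}w_i\quad(j\ge1).
\]
Then $F_i^2$ extends holomorphically from $\mathcal A_i$ to $D_i$, and
\begin{equation}\label{eq:est}
F_i=\xi_i(z-\beta_i)+o(1)\quad\text{on }\mathcal A_i,
\end{equation}
with $\xi_0=1-\nu$ and $\xi_j=1$ for $j\geq 1$. The inverse of $Y$ near $x=\beta_j$ is $\beta_j-w_j$, and its inverse near $x=\infty$ is $\lambda+\sum_iw_i$.
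\end{proposition}

\begin{proof}
Let $j\ge1$. We have $Y=x+o(1)$ on compact subsets of $0<|x-\beta_j|\le4\eps$. For $|z-\beta_j|>2\eps$, the argument principle gives exactly one root $x_j$ in $|x-\beta_j|<\eps$, and $x_j=\beta_j+o(1)$. Set $w_j=\beta_j-x_j$. Its behaviour at infinity follows from the polar part of $Y$ at $\beta_j$.

By~\eqref{eq:sym}, the remaining root $x_0$ differs from $\sum_iw_i$ by an affine function. Letting $z\to\infty$ shows that this function is $\lambda$. Therefore $F_0=\alpha_0$, to which Lemma~\ref{lem:reflection} applies, and $F_j=x_0-x_j$.

For $z\in D_j$, there are exactly two roots in $|x-\beta_j|<4\eps$. The square of their difference is symmetric in them, hence holomorphic in $D_j$. On $\mathcal A_j$ these two roots are $x_j$ and $x_0=z+o(1)$.
\end{proof}

In vector form, $F=L(z)+C\mathbf w$, where $\mathbf w=(w_i)$, the vector $L$ is affine in $z$, and $C$ is a constant matrix with $C_{ii}=2$. This system has no infinitesimal deformation.

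\begin{lemma}\label{lem:rigid}
Let the $F_i$ be holomorphic functions on the $\mathcal A_i$ satisfying~\eqref{eq:est}. For each $i$, let $\psi_i$ be holomorphic for $|z-\beta_i|>2\eps$ and $O(z^{-2})$ at infinity. If each $F_i\cdot(C\psi)_i$ extends holomorphically to $D_i$, then $\psi=0$.
\end{lemma}

\begin{proof}
Expand in powers of $z-\beta_i$ on the circle $|z-\beta_i|=5\eps/2$. The function $(z-\beta_i)\psi_i$ has only negative powers, while $(z-\beta_i)\psi_j$ has none for $j\ne i$. Hence $-2\xi_i(z-\beta_i)\psi_i$ is the negative part of
\[
\big(F_i-\xi_i(z-\beta_i)\big)(C\psi)_i .
\]
Let $m$ be the largest of the $L^2$ norms of the $\psi_i$, each taken on its own circle. By Cauchy's formula, each $\psi_j$ is $O(m)$ on the other circles. Taking the negative part does not increase the $L^2$ norm. So~\eqref{eq:est} gives $m\le o(1)\,m$, and $m=0$.
\end{proof}

Now assume that $\Gamma$ is finite. We prove algebraicity in three steps.

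\medskip\noindent{\bf An equation with one catalytic variable.}
Let $(e_i)$ be the standard basis, and consider the reflections
\begin{equation}\label{eq:ri}
r_i(v)=v-(Cv)_i\,e_i .
\end{equation}
In the coordinates $\zeta_0=\sum_iv_i$ and $\zeta_j=-v_j$, the map $r_0$ is $\rho$ and $r_j$ is the transposition $(0,j)$. So the $r_i$ generate $\Gamma$. The kernel of $C$ is the fixed space of $\Gamma$, which is zero unless $q=2p/(p-1)$. This value does not occur in (a), (b) or (c). Thus we can put $v=\mathbf w+C^{-1}L$, so that $F=Cv$.

On $\mathcal A_i$, write $v=v^++\frac12F_ie_i$. Then $(Cv^+)_i=0$, so that $v^+$ is fixed by $r_i$. It is also holomorphic in $D_i$, because its $i$th coordinate is a linear combination of the others. If $I$ is a $\Gamma$-invariant polynomial, then $I(v)$ is an even polynomial in $F_i$ with coefficients holomorphic in $D_i$. Hence $I(v)$ extends to every disc $D_i$. It has polynomial growth, so it is a polynomial in $z$.

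Applying this to the coefficients of $\prod_{\gamma\in\Gamma}(X-(\gamma v)_i)$, we see that every $w_i$ is algebraic over $\cs(z)$. So is the inverse of $Y$. In other words, there is a polynomial equation between $x$ and $Y(x)$, whose coefficients depend on the parameters in a way that is still unknown.

\medskip\noindent{\bf The unknown coefficients.}
Let $\GK$ be the algebraic closure in $\cs$ of the field generated over $\qs$ by the values of $t$, $\nu$ and the coefficients of $N_1,N_2$. It contains $q$, the $s_i$ and the coefficients of $L$. Let $\delta$ be a derivation of $\cs$ that vanishes on $\GK$, and extend it to $\cs(z)$ by $\delta z=0$. It then extends uniquely to the field of algebraic functions that are meromorphic on a given connected open set, and this extension commutes with restriction.

By uniqueness, $\delta$ acts on expansions at a point $z_0$ by
\[
\sum c_n(z-z_0)^n\mapsto\sum\delta(c_n)(z-z_0)^n-\delta(z_0)\sum nc_n(z-z_0)^{n-1},
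\]
and on expansions at infinity coefficient by coefficient. In particular, $\delta$ creates no pole.

Let $\psi_i=\delta w_i$. Then $\psi_i=O(z^{-2})$, since $\delta s_i=0$. Moreover $2F_i\cdot(C\psi)_i=\delta(F_i^2)$ is holomorphic in $D_i$. By Lemma~\ref{lem:rigid}, $\psi=0$. A complex number that is killed by all such derivations belongs to $\GK$. So the expansions of the $w_i$ at infinity have their coefficients in $\GK$. The same holds for $Y$, by inversion, and hence for $G$. Being algebraic over $\cs(x)$ with coefficients in $\GK$, the series $G(x)$ is algebraic over $\GK(x)$.

\medskip\noindent{\bf From numbers to indeterminates.}
Let $\vartheta$ be the list formed of $t$, $\nu$ and the coefficients of $N_1,N_2$. Let it range over a small polydisc that meets $\{t=0\}$. For each non-zero polynomial $\mathrm{Pol}$ with integer coefficients, the set of $\vartheta$ such that $\mathrm{Pol}(\vartheta,x,G(x))$ vanishes identically in $x$ is an analytic subset. We have just shown that these countably many subsets together contain all small $t\neq0$, for almost every choice of the other parameters. By Fubini's theorem, one of them has positive measure, and is thus the whole polydisc.

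This proves algebraicity with indeterminate parameters. To specialize a parameter $\vartheta_i$ to a value $c$, divide $\mathrm{Pol}$ by the largest possible power of $\vartheta_i-c$ and then substitute. The first part of Theorem~\ref{thm:main} follows.

\subsection{Infinite groups: non-D-finiteness}

We return to an arbitrary $\varphi$ of index $p\geq 2$, and assume that $\Gamma$ is infinite. In particular $q\ne1,2$. Suppose that $G$ is D-finite in $x$. Then so is $Y$. Fix a small $t\ne0$ at which the leading coefficient of its differential equation does not vanish identically, and let $\Sigma$ be the finite set of zeros of this coefficient. We will deform the inverse function of $Y$ so as to produce a singularity outside $\Sigma$.

\medskip\noindent{\bf The monodromy group.}
Fix $z_*\in\mathcal A$, and let $\cV$ be the vector space spanned by the germs at $z_*$ of $x_0,\dots,x_{p-1}$, $z$ and $1$. Loops in $|z|>2\eps$ that avoid the critical values of $Y$ permute the $x_j$ and fix $w$.

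These permutations act transitively. Indeed, let $J$ be the set of indices outside the orbit of $0$, and suppose that it is not empty. The coefficients of $\Pi(x,z)=\prod_{j\in J}(x-x_j(z))$ are single-valued and locally bounded for $|z|>2\eps$, and holomorphic in $D$. Hence they are entire. The identity $\Pi(x,Y(x))=0$ holds near $x_j(z_*)$ for $j\in J$. So it holds throughout $|x|>\eps$, away from the poles of $Y$. But it fails at $x=x_0(z_*)$.

Let $\cG\subset GL(\cV)$ be generated by these permutations and by the continuation of Lemma~\ref{lem:reflection}. By transitivity, it contains for each $j$ the map $\rho_j$ that sends $x_j$ to $x_j-\alpha_j$ and fixes the other generators of $\cV$. These generators are linearly independent: if $\sum c_jx_j$ is affine in $z$, then applying $\rho_j$ gives $c_j\alpha_j=0$, hence $c_j=0$.

On the quotient $\overline\cV=\cV/\langle1,z\rangle$, the $\rho_j$ act as the conjugates of $\rho$ under $\mathfrak S_p$. These conjugates generate a subgroup of index at most $p!$ in $\Gamma$. Thus $\cG$ has an infinite image in $GL(\overline\cV)$.

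\medskip\noindent{\bf A deformation of $\boldsymbol{x_0}$.}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\cG$. Its elements kill $1$ and $z$. They have trace $0$, because the elements of $\cG$ have determinant $\pm1$.

We claim that $\mathfrak gx_0$ is not contained in $\langle x_0,1,z\rangle$. Otherwise $x_0$ would be a common eigenvector of $\mathfrak g$ in $\overline\cV$. Since $\cG$ normalizes $\mathfrak g$, so would $x_1,\dots,x_{p-1}$ and $\rho_0x_0$. All coordinates of $\rho_0x_0$ in $\overline\cV$ are non-zero, as $q\ne2$. So $\mathfrak g$ would act on $\overline\cV$ by scalars, hence by zero, and the image of $\cG$ would be finite.

Thus some $X\in\mathfrak gx_0$ has a coefficient $c\neq0$ on some $x_j$ with $j\ge1$. The space $\mathfrak gx_0$ is stable under $\rho_j$, which fixes $x_0$. It therefore contains $X-\rho_jX=c\alpha_j$. Choose $\gamma\in\mathfrak g$ with $\gamma x_0=\alpha_j$, and set
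\[
X_\tau=\exp(\tau\gamma)\,x_0=x_0+\tau\alpha_j+O(\tau^2).
\]
None of these functions of $z$ is constant.

In the differential equation of $Y$, substitute $X(z)$ for $x$, $z$ for $Y$, and $X'(z)^{-1}d/dz$ for $d/dx$. After clearing denominators, we obtain a polynomial differential equation for $X$. For non-constant $X$, it says that the local inverses of $X$ satisfy the equation of $Y$. Its solutions in $\cV$ form a Zariski closed set, which contains $x_0$ and is stable under $\cG$. So this set contains every $X_\tau$.

Consequently, all critical values of $X_\tau$, and of its analytic continuations, belong to $\Sigma$: the inverse function is ramified at such a value. If a critical point $z(\tau)$ depends holomorphically on $\tau$ in some open set, then $X_\tau(z(\tau))$ is locally constant. Differentiating gives
\begin{equation}\label{eq:crit}
(\partial_\tau X_\tau)(z(\tau))=0.
\end{equation}
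We now find a critical point that violates~\eqref{eq:crit}.

\medskip\noindent{\bf The case $\boldsymbol{\kappa\ne0}$.}
As $z\to\infty$, each root tends to a pole of $Y$. Hence, for some $n$, all roots are meromorphic at $y=0$ in the variable $y$ defined by $z=y^{-n}$. If $Y$ has a simple pole at infinity, then for one root $x_i/z$ has a limit equal to $1+o(1)$. For all other roots, $x_i/z\to0$. Accordingly, $\alpha_i/z$ tends to $1-\nu+o(1)$ or to $-\kappa$, and neither limit is zero.

Since $p\ge2$, some root satisfies $x_i/z\to0$. By transitivity, we can continue $x_0$ to this root within $|z|>2\eps$. After this continuation, $k(\tau,y)=y^nX_\tau$ is holomorphic near $(0,0)$, with
\[
k(0,0)=0,\qquad \partial_\tau k(0,0)\ne0.
\]
The function $y^{n+1}\partial_yX_\tau=y\,\partial_yk-nk$ vanishes at $(0,0)$. It does not vanish identically for $\tau=0$, and it is non-zero at $(\tau,0)$ for small $\tau\ne0$. By Weierstrass preparation, it has a zero $y(\tau)\ne0$, locally holomorphic for small $\tau\neq0$, that tends to $0$ with $\tau$. Then~\eqref{eq:crit} gives $\partial_\tau k(\tau,y(\tau))=0$, which is impossible for small $\tau$.

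\medskip\noindent{\bf The case $\boldsymbol{\kappa=0}$.}
Here $\nu=1-q\ne0$ and $q\ne0$. Consider the double cover of the disc $|z|\le5\eps/2$ on which $\alpha_0$ is single-valued. All elements of $\cV$ are holomorphic on it. Near one boundary circle, $x_0=z+o(1)$ and $w=o(1)$. Near the other one, Lemma~\ref{lem:reflection} gives $x_0=\nu z+o(1)$ and $w=-qz+o(1)$.

Thus $dx_0/dz$ has winding number $0$ along both circles. It has a simple pole at each of the two ramification points, so it has a zero $z_c$ elsewhere. By the maximum principle, $|w(z_c)|\le3|q|\eps$. By Lemma~\ref{lem:roots} and the choice of $\eps$, we have $|x_j(z_c)|>3|q-2|\eps$. Hence
\[
\alpha_j(z_c)=qx_j(z_c)+(2-q)w(z_c)\ne0.
\]
On the other hand, $X_\tau$ has a critical point $z(\tau)$ that tends to $z_c$ and is locally holomorphic for small $\tau\ne0$. In the limit, \eqref{eq:crit} gives $\alpha_j(z_c)=0$. This contradiction completes the proof of Theorem~\ref{thm:main}.
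\qed

\section{General maps without a catalytic variable}

We now take $\varphi=g/(1-x)$ and $q\ne0$. Recall that $\mu=1+q/(\nu-1)$. The Tutte polynomial $T_M$ is related to $P_M$ by $P_M(q,\nu)=q(\nu-1)^{\vv(M)-1}T_M(\mu,\nu)$. Let
\[
S(\nu;a,b)=\sum_MT_M(\mu,\nu)\,a^{\vv(M)}b^{\ff(M)}\ \in\cs(\nu)[[a,b]].
\]
By Euler's relation, $S=ab\,G(1)$ with $a=gt(\nu-1)$ and $b=t$. By duality, $S$ is invariant under the involution
\[
\Delta:(\nu;a,b)\mapsto(\mu;b,a).
\]

\subsection{An inversion relation}

The reflection $r_0$ of~\eqref{eq:ri} gives a second, less visible, symmetry. It involves the involution
\[
\Phi:(\nu;a,b)\mapsto\big(1/\nu;\ \nu a,\ \nu^2(b-(\mu-1)a)\big).
\]

\begin{proposition}\label{prop:inversion}
Each coefficient $[a^n]S$ is a rational function of $\nu$, $b$ and $\sqrt{1-4\nu b}$. Let $S^*$ be obtained by changing the sign of this square root in every coefficient. Then
\[
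S^*=\frac a\nu-\frac1{\nu^3}\,S\circ\Phi .
\]
\end{proposition}

For example, put $\nu b=r/(1+r)^2$, so that the change of sign is $r\mapsto1/r$. Counting maps with one or two vertices directly gives
\[
S=\frac{r}{\nu(1+r)}\,a+\frac{1+r}{(\nu-1)(1-r)}\left(\frac r{1-r}+\frac{(q-1)r}{\nu-r}\right)a^2+O(a^3),
\]
and the relation can be checked by hand to this order.

\begin{proof}
Fix $\nu\ne0,1$ and a small $b\ne0$. In Proposition~\ref{prop:system} we now have $s_0=(\nu-1)b$, $s_1=-a$ and
\begin{equation}\label{eq:F01}
F_0=(1-\nu)z+2w_0+qw_1,\qquad F_1=z-1+w_0+2w_1.
\end{equation}
Inverting $Y(x)=x+a/(x-1)-uR(x)$ near $x=1$ gives
\begin{equation}\label{eq:w1}
w_1=-\frac az+\frac{(\nu-1)S-a}{z^2}+O(z^{-3}).
\end{equation}
The estimates behind Proposition~\ref{prop:system} are uniform for bounded $g$, and $w_0$ and $w_1$ are holomorphic in $a$ at $0$. At $a=0$ we have $w_1=0$ and $zW=1+bW^2$. We therefore introduce a variable $y$ by
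\[
z=1/y+by,
\]
and write $\overline\psi(y)=\psi(\bar y)$, where $\bar y=1/(by)$. The rational functions of $z$ are the rational functions of $y$ such that $\overline\psi=\psi$. At $a=0$, and on the sheet $y\sim1/z$, we have $w_0=(\nu-1)by$, and $F_0,F_1$ reduce to
\[
F_{0,0}=(\nu-1)(by-1/y),\qquad F_{1,0}=1/y+\nu by-1.
\]
The zeros of $F_{1,0}$ are $y_\pm=(1\mp\sqrt{1-4\nu b})/(2\nu b)$. They are simple, they differ from the fixed points $\pm b^{-1/2}$ of $y\mapsto\bar y$, and $\bar y_-=\nu y_+$.

\medskip\noindent{\bf Formal solutions.}
Let $\eta\in\{y_+,y_-\}$ and $c\in\cs$. An \emph{$(\eta,c)$-solution} is a pair of formal series $w_i=\sum_nw_{i,n}(y)a^n$, with coefficients rational in $y$, such that $w_{0,0}=(\nu-1)by$, $w_{1,0}=0$ and, with $F_0,F_1$ defined by~\eqref{eq:F01}:
\begin{enumerate}
\item $\overline{w_1}=w_1$ and $\overline{F_0}=-F_0$;
\item for $n\ge1$, the only possible poles of $w_{1,n}$ are $\eta$ and $\bar\eta$, and those of $w_{0,n}$ are $\bar\eta$ and $\pm b^{-1/2}$;
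\item the coefficients of $F_0^2$ are regular at $\pm b^{-1/2}$, and those of $F_1^2$ are regular at $\eta$;
\item at $y=0$, we have $w_0=(\nu-1)(b+ca)y+O(y^2)$ and $w_1=-ay+O(y^2)$.
\end{enumerate}
There is exactly one such pair. Indeed, suppose that the terms of order less than $n$ are known. Then $[a^n]F_1^2$ equals $2F_{1,0}(w_{0,n}+2w_{1,n})$ plus known terms, and $w_{0,n}$ must be regular at $\eta$. So (3) prescribes the polar part of $w_{1,n}$ at $z(\eta)$, apart from the residue. As a rational function of $z$, it has no other pole, and (4) prescribes its residue and its value at infinity.

Next, (1) gives $2w_{0,n}+qw_{1,n}=Q(z)/F_{0,0}$ with $Q$ rational. Condition (3) prescribes the polar parts of $Q$ at $z=\pm2\sqrt b$. The regularity of $w_{0,n}$ at $\eta$ prescribes its polar part at $z(\eta)$. There is no other pole, and (4) prescribes $Q(\infty)$. These data determine $Q$, and the resulting functions satisfy (1)--(4) at order $n$. The construction is rational in $\nu$, $b$ and $\eta$, with the same formulas for both values of $\eta$.

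\medskip\noindent{\bf The root $\boldsymbol{y_+}$.}
Read the $(y_+,c)$-solution on the sheet $y\sim1/z$. The point $y_+=1+O(b)$ lies on this sheet, and $\bar y_+$ does not. So the coefficients of $w_i$ are holomorphic for $|z-\beta_i|>2\eps$, and those of $F_i^2$ are holomorphic in $D_i$.

The same holds for the Taylor expansion in $a$ of the pair given by Proposition~\ref{prop:system} for the parameters $(\nu;a,b+ca)$. The two pairs agree at $a=0$ and have the same coefficients of $1/z$. A first non-zero term of their difference would contradict Lemma~\ref{lem:rigid}, applied to $F_{0,0}$ and $F_{1,0}$. Hence they are equal.

By~\eqref{eq:w1} with $c=0$, this proves the first assertion. It also shows that the $(y_-,0)$-solution satisfies~\eqref{eq:w1} with $S^*$ in place of $S$.

\medskip\noindent{\bf The root $\boldsymbol{y_-}$.}
Let $(w_0,w_1)$ be the $(y_-,0)$-solution. Put
\[
\nu'=1/\nu,\quad a'=\nu a,\quad b'=\nu^2b,\quad y'=y/\nu,\quad z'=\nu z,
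\]
and
\[
w_0'=-w_0-qw_1,\qquad w_1'=w_1 .
\]
Then $z'=1/y'+b'y'$, and the involution $y\mapsto\bar y$ is unchanged. By (1) we have $\overline{w_0}=w_0-F_0$. With $F_0',F_1'$ defined by~\eqref{eq:F01} in the primed variables, this gives
\[
w_0'=\overline{w_0}+(1-\nu)z,\qquad F_0'=-F_0,\qquad F_1'=F_1-F_0=\overline{F_1}.
\]
Thus $(w_0',w_1')$ satisfies (1)--(3) for the primed data, with distinguished point $y=\bar y_-$. This point is $y'=y_+$, and $y_+$ is unchanged because $\nu'b'=\nu b$. The terms of order $0$ in $a'$ are the required ones, and (4) holds with $c=-\nu(\mu-1)$.

So $(w_0',w_1')$ is the expansion of the actual pair with parameters $(\nu';a',b'+ca')=\Phi(\nu;a,b)$. Comparing the coefficients of $z^{-2}$ in $w_1=w_1'$ gives
\[
(\nu-1)S^*-a=\nu^{-2}\big((1/\nu-1)\,S\circ\Phi-\nu a\big),
\]
which is the announced relation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

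If $q\in\cB$, the series is algebraic, by~\cite{BBM11} or Theorem~\ref{thm:main}. Let $q\notin\cB$, and suppose that it is D-finite in $t$. In the variables $a$ and $b$, the operator $t\partial_t$ is $\theta=a\partial_a+b\partial_b$. So $\cL S=0$ for some operator
\[
\cL=\sum_{i=0}^mc_i(\theta),\qquad c_m\ne0,
\]
where $c_i$ is a polynomial whose coefficients, written on the left, lie in $\cs[\nu,a,b]$ and are homogeneous of degree $i$ in $(a,b)$.

Let $\mathcal I$ be the set of operators in $\theta$, with coefficients in $\cs(\nu)[a,b]$, that send $S$ to a polynomial in $a$ and $b$. Such an operator sends $S^*$ to the same polynomial. By Proposition~\ref{prop:inversion}, it also sends $S\circ\Phi$ to a polynomial. Now $\theta$ commutes with the involutions $\Phi$ and $\Delta$. Hence $\mathcal I$ is stable when either of them is applied to the coefficients of its elements. It follows that
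\begin{equation}\label{eq:orbit}
\cL(S\circ\Theta)\in\cs(\nu)[a,b]\qquad\text{for every }\Theta\in\langle\Phi,\Delta\rangle .
\end{equation}

This group contains the involution
\[
\Psi=\Delta\Phi\Delta:(\nu;a,b)\mapsto\big(2-q-\nu;\ \mu^2(a-(\nu-1)b),\ \mu b\big).
\]
On the variable $\nu$, the product $\Psi\Phi$ acts by $\nu\mapsto2-q-1/\nu$. This M\"obius map has infinite order because $q\notin\cB$, and it does not fix $\infty$. So the orbit of $\infty$ under $\langle\Phi,\Psi\rangle$ is infinite. Since $\Psi$ fixes $\infty$, this orbit is the path
\[
\infty\overset\Phi\longleftrightarrow\nu_0=0\overset\Psi\longleftrightarrow\nu_1
\overset\Phi\longleftrightarrow\nu_2\overset\Psi\longleftrightarrow\cdots,
\]
and its points are distinct. None of them equals $1$, which is fixed by $\Phi$.

Choose $k$ such that $c_m$ does not vanish identically at $\nu=\nu_k$. Let $\Theta_k$ be the product of the $k$ involutions leading from $\nu_k$ to $\nu_0$. It is regular at $\nu=\nu_k$, since $\nu_1,\dots,\nu_k\notin\{0,1,\infty\}$.

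Let $U_n$ be the homogeneous part of degree $n$ of $S$ in $(a,b)$. The polynomial $T_M$ has degree at most $\ff(M)-1$ in its second variable. Hence $U_n\circ\Phi$ vanishes at $\nu=0$ to an order larger than $n$. So $V_n=U_n\circ\Phi\circ\Theta_k$ vanishes at $\nu=\nu_k$ to an order larger than $n$. By~\eqref{eq:orbit}, for large $n$,
\[
c_m(n)V_n=-\sum_{i=1}^mc_{m-i}(n+i)V_{n+i},
\]
and $c_m(n)$ is not divisible by $\nu-\nu_k$. Thus the order of $V_n$ at $\nu_k$ is at least the smallest order of $V_{n+1},\dots,V_{n+m}$. Iterating, we find that it is infinite. So $U_n=0$ for large $n$. This is false, since there are one-vertex maps of every size, and each has a power of $\nu$ as its Tutte polynomial.
\qed

\section{More algebraic models}

The algebraicity proof does not require all colours to have the same weights. Take $q=3$, and let the vertices of colour $c$ be weighted by their own rational series $\varphi_c$, of index $p_c$. Let $G_c(x)$ be the corresponding generating function of maps whose root has colour $c$.

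\begin{proposition}
If $1/p_1+1/p_2+1/p_3>1$, the three series $G_c(x)$ are algebraic.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:a} holds for each colour, with a common series $W$. So Lemma~\ref{lem:roots} gives roots $x_{c,j}$, and functions $f_c=x_{c,0}-w$ that are holomorphic in $D$. In~\eqref{eq:W}, the term $qW_1$ becomes a sum over the three colours. The proof of Lemma~\ref{lem:reflection} then shows that the square of
\[
F_0=2w+f_1+f_2+f_3-\kappa z
\]
is holomorphic in $D$.

For almost all coefficients, the poles of the three series $\varphi_c$ are simple and distinct. Proposition~\ref{prop:system} then holds with $w_0=w$ and one further function $w_{c,j}$ for each pole, where $F_{c,j}=x_{c,0}-x_{c,j}$. The matrix $C$ is now symmetric, with $2$ on the diagonal. An off-diagonal entry is $1$ if one of its indices is $0$ or if both have the same colour, and is $0$ otherwise.

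The block of colour $c$ is positive definite, and the entries of its inverse sum to $1-1/p_c$. The Schur complement of the three blocks is therefore $2-\sum_c(1-1/p_c)$, which is positive by assumption. So $C$ is positive definite. The reflections~\eqref{eq:ri} preserve the associated quadratic form and the integer lattice, so they generate a finite group. The three steps of Section~\ref{sec:finite} now apply as they stand.
\end{proof}

The case $(2,2,2)$ includes the $3$-state Potts model on general or cubic maps in an arbitrary magnetic field. The case $(2,3,5)$ counts $3$-coloured maps in which the degrees of the three colours are bounded by $3$, $4$ and $6$ respectively. There $C$ is a Gram matrix of the lattice $E_8$.

We close with two questions that we have not settled. First, Theorem~\ref{thm:main} does not exclude that a single coefficient $[x^d]G(x)$ be D-finite in $t$ when $\Gamma$ is infinite. Does an analogue of Theorem~\ref{thm:general} hold for $d$-valent maps? Second, we have not computed the minimal polynomials in case (c). The group $H_3$ has order $120$, so the equation for $4$-valent maps may be accessible to methods like those of~\cite{BMN}.

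\end{document}
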